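# Full Surplus Extraction with Unknown Bracketing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bracketing is the way a buyer groups the consequences of a purchase before judging their risk. A broad buyer nets the payment against the value of the good, whereas a narrow buyer judges the two separately. Recent work shows that dynamic mechanisms extract the full surplus from first-order risk-averse buyers when their bracketing is known. Zhang and Zhang (2026) ask whether this remains possible when it is not.

We answer the question in two models. In the first, for which it was posed, the narrow buyer has news utility, and the answer is yes. One prior-free mechanism with bounded transfers extracts almost the entire value from every type of either kind, although the buyer may quit at any stage. The seller needs only bounds on risk and loss aversion, and need not know how a broad buyer evaluates multistage risk.

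In the second model both buyers have recursive dual utility, and the answer is no. We characterize the attainable payments exactly. Each kind of buyer can be fully exploited alone, but with uniform values the best guarantee against both is about 80.8% of the surplus.

## 1 Introduction

A purchase has two consequences: the buyer receives a good and he gives up money. When the terms of trade are random, he may look only at the net gain, or he may keep one account for the good and another for the money. Consider a coin toss that decides whether he buys at a price equal to his value. It is riskless in the first view and risky twice over in the second. Experimental subjects differ in how they bracket (Ellis and Freeman, 2024), so a seller can hardly know which view her customer takes.

In the classical model the distinction is immaterial. The buyer is risk neutral, a posted price is optimal, and high types keep an information rent (Myerson, 1981). Outside expected utility the timing of random draws becomes a screening instrument. Ahn, Zhang and Zhang (2026) use it to extract almost the full surplus from a broad buyer. Zhang and Zhang (2026) identify first-order risk aversion as the key property, and give a separate mechanism for a narrow buyer with news utility. They leave open whether full extraction is possible when the seller doesn't know the bracketing. This paper settles that question.

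Three obstacles stand in the way of simply offering one contract for each kind of buyer. First, a broad buyer may pick the contract meant for a narrow one. His attitude to multistage risk is unknown, so the seller controls his choices by offering him full insurance at every stage. Second, these insurance offers tempt the narrow buyer, and they give him a way out of any punishment for lying. Third, a narrow buyer dislikes the suspense that builds up before a deadline. If he quits shortly before it, the deadline effectively moves forward and the contract can unravel.

Theorem 1 overcomes all three. We insure the broad buyer through a *buy-out* that is riskless in net terms but risky account by account. We let the terms of trade fade out so slowly that the deadline creates almost no suspense. Finally, we use a payment statistic that distinguishes buying at a high price, buying at a low price and leaving. A narrow buyer who understates his value cannot keep his belief about this statistic steady, however he times his departure, unless he almost never buys.

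Theorem 2 shows that the answer depends on how the narrow buyer aggregates risk over time. If he does so recursively, then whatever makes him willing to pay also gives a rent to broad buyers with higher values. This is the only obstruction, and we obtain the exact trade-off between the two sources of revenue.

Subsection 1.1 describes preferences and Subsection 1.2 discusses earlier work. Section 2 treats news utility and Section 3 recursive utility. Proofs are in the appendices.

### 1.1 Preferences

**Outcomes and mechanisms.** A risk-neutral seller has one indivisible good, which is worthless to her. An outcome is a pair $(\alpha,\tau)\in\{0,1\}\times[-\bar\tau,\bar\tau]$ of allocation and payment. A buyer with value $\theta\in[0,1]$ obtains the *payoff* $z=\theta\alpha-\tau$.

A *mechanism* is a game tree of finite depth. At each node the buyer takes an action. It is followed by a public, possibly degenerate, draw among finitely many nodes and outcomes. At every node he may *quit*, which gives the outcome $(0,0)$. Individual rationality is thus imposed after every history.

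The buyer is sophisticated. An *equilibrium* is a pure strategy whose action at each node is optimal for the self at that node, given the actions of later selves.

**Broad buyers.** A broad buyer evaluates one-stage lotteries over $z$ by a certainty equivalent $U$. The seller knows only that $U$ belongs to a class $\mathbb U$.

**Assumption (B).** Every $U\in\mathbb U$ values a sure payoff at its amount and any lottery at no more than its mean. For every $\rho>0$ there are $0<d<\bar d<\rho$ and $w\in(0,\frac12)$ such that
$$U\big(x,\tfrac12;\,y,\tfrac12\big)\le(1-w)x+wy\qquad\text{for all }U\in\mathbb U,\quad d\le x\le y\le\bar d.\tag{1}$$

The hypotheses of Zhang and Zhang (2026) imply (B); see their inequality (5) and Lemma 1. Examples include rank-dependent and disappointment-averse preferences whose first-order risk aversion is bounded away from zero.

Whenever the next draw determines the final payoff, the broad buyer evaluates the continuation by $U$. As in their paper, his evaluation of all other continuations is unrestricted. We also let $U$ vary within $\mathbb U$ from node to node.

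**Narrow buyers with news utility.** A strategy induces at each node a belief $F$ about the final outcome. A draw moves it to a random belief $F'$ with mean $F$, and the buyer feels news utility $\nu(F'\mid F)$. The function $\nu$ is weakly continuous and may depend on $\theta$ and on the date. Call $C=-\mathbb E\,\nu(F'\mid F)$ the *news cost* of the draw. Each self maximizes
$$\mathbb E[z]-\mathbb E[\text{sum of the news costs of all future draws}].$$
As in Duraj (2018), only draws produce news, and future news is weighed with the beliefs that the chosen action induces.

Let $W$ be the 1-Wasserstein distance between beliefs for the metric $|\alpha-\alpha'|+|\tau-\tau'|$. Let $\Delta\alpha$ and $\Delta\tau$ be the changes that a draw causes in the expected allocation and the expected payment.

**Assumption (N).** There are known constants $0<\lambda\le1\le\Lambda$ such that every draw satisfies
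$$\lambda\,\mathbb E\big[\theta|\Delta\alpha|+|\Delta\tau|\big]\le C\le\Lambda\,\mathbb E\,W(F',F).$$

This covers the piecewise linear model of Kőszegi and Rabin (2009). There the buyer compares old and new beliefs percentile by percentile, separately for $\theta\alpha$ and $-\tau$. Suppose gains in dimension $j$ have weight $\mu^j$ and losses have weight $\mu^jk^j$. Expected gains equal expected losses, so dimension $j$ costs $\mu^j(k^j-1)/2$ times the expected Wasserstein distance between its old and new marginals. Hence (N) holds whenever both coefficients lie in $[\lambda,\Lambda]$. Comparisons of means are covered as well. So is partial bracketing, in which news about $z$ enters as a third term.

**Tie-breaking.** A buyer who is indifferent about a take-it-or-leave-it offer accepts it.

### 1.2 Related Literature

Ahn, Zhang and Zhang (2026) prove full surplus extraction for broad buyers with unknown risk and information preferences. Zhang and Zhang (2026) characterize when full-insurance mechanisms achieve it. We use two of their ideas. One is to insure the buyer after every history, so that only one-stage risks matter. The other is to sell through many rounds of binary draws, each with a small chance of trade. Their narrow-bracketing example deters lies by signals that precede a later choice, as does the first stage of our contracts. Neither paper gives a mechanism that works for both kinds of buyer. They allow broad buyers a nonlinear utility index, whereas we keep the quasilinear payoff of their narrow example.

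Rivera Mora and Strack (2025) obtain full extraction from mixture-averse agents who reduce compound lotteries. Like them, we exploit in Section 3 choices that a later self makes to the detriment of an earlier one. Our narrow buyers don't reduce compound lotteries, so their results don't apply here. Gershkov, Moldovanu, Strack and Zhang (2022) study static auctions with non-expected utility, in which rents remain.

Duraj (2018) studies how delays between participation, play and realization affect revenue from agents with news utility. We use his description of their behavior, under which a later self ignores news that has already been felt. Finally, the fact that $K$ signals can move a belief by a total of order $\sqrt K$ is due to Mertens and Zamir (1977). We need a version that holds when the buyer can interrupt the signals.

## 2 Narrow bracketing with news utility

### 2.1 Set Up

Assume (B), (N) and $\bar\tau\ge2+\Lambda$, and fix $\varepsilon\in(0,\frac12]$. The constants are chosen in the following order.

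1. Put $\gamma=\varepsilon/8$, $D=2+2\Lambda$, $\delta=\gamma/(8\Lambda D)$ and $Z=1+\bar\tau$.
2. Take $d,\bar d,w$ from (B) with $\bar d\le\delta\gamma^3/128$. Put $v=(d+\bar d)/2$.
3. Take an integer $M\ge2/\lambda$. Put $a=2^{-M-2}\min\{d,\bar d-d\}$.
4. Take an odd $K$ with $\sqrt K>64Z/(\lambda\delta\gamma^4)$.
5. For an integer $L$ put $\kappa=1/L$, $\pi=\kappa2^{-L}$ and $N=L^32^L$, so that $\pi N=L^2$. Put also
$$\sigma_n=n\kappa w^L,\qquad\bar\sigma=\sigma_{2N}+\kappa=2L^2(2w)^L+\frac1L,\qquad e_L=\frac{2\Lambda D(L+2)}{L^2}.$$
Since $2w<1$, we can fix $L$ so large that
$$Z\bar\sigma+e_L<a\gamma,\qquad Ze^{-L^2}\le\bar d.\tag{2}$$

In particular $\bar\sigma\le a$ and $(2w)^L\le\frac12$. All coins below are fair.

**Insured menus.** Let $\ell$ be an affine function on $[0,1]$ with slope $\ell'\in[0,1]$. In the menu $E(\ell)$ the buyer names some $s\in[0,1]$. He obtains $(1,s-\ell(s))$ with probability $\ell'$ and $(0,-\ell(s))$ otherwise. His expected payoff is $\ell(\theta)$ for every $s$, and naming $s=\theta$ makes it certain.

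**Buy-outs.** The buy-out $B(c)$ starts from $\ell_0(\theta)=c+a\theta$. At step $i=0,\dots,M-1$ the buyer names some $s\in[0,1]$ and a coin is tossed. Tails ends play with $(0,-\ell_i(s))$. Heads leads to the next step, with $\ell_{i+1}=2\ell_i-\ell_i(s)$. After $M$ heads he chooses from $E(\ell_M)$.

**Contracts.** At the initial node the buyer picks a contract. There is a *broad contract* for each report $r\in[0,1]$. There is a *narrow contract* for each $r$ in the grid $\{0,\gamma,2\gamma,\dots\}\cap[0,1]$. Their terms are as follows.

| | price $b$ | cash $c$ | quantity $q_n$ in round $n$ |
|---|---|---|---|
| broad | $r$ | $v+\sigma_{2N}r$ | $1$ |
| narrow | $r-4\gamma$ | $d$ | $\min\{1,n/N\}$ |

Let $H(q)$ be the lottery that delivers the good with probability $q$ and charges $-c+qb-2\Lambda q(1-q)$ for sure. Each contract has three stages.

*Signals.* Coins $\xi_1,\dots,\xi_K\in\{-1,1\}$ are tossed one at a time. Their sum is $S$.

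*Rounds.* Rounds $n=2N,\dots,1$ are played in this order. The node $[n,j]$ is reached after $j$ heads in round $n$. If $j<L$, a coin is tossed: heads leads to $[n,j+1]$ and tails ends the round. At $[n,L]$ the contract *closes* with probability $\kappa$, and otherwise the round ends. If round 1 ends without closing, the contract *expires* with outcome $(0,-c)$.

*Closing.* The draw that closes the contract also settles its terms. With conditional probability $1-\delta$ the outcome is drawn from $H(q_n)$. With conditional probability $\delta$ the buyer is left with $(0,-c)$. In the latter case, if $S>0$, he may instead accept the *last offer* $(1,r+\gamma-c)$.

**Exits.** At each node of the first two stages the buyer may continue, quit or *exit*. Put $\sigma^+=\sigma^-=\sigma_{2N}$ during the signals. At $[n,j]$ put
$$\sigma^+=\sigma_{n-1}+\kappa w^{L-j},\qquad\sigma^-=\sigma_{n-1}+\kappa\min\{w^{L-j},2^{j-L-1}\}.$$
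Then $\sigma^-\le\sigma^+\le\bar\sigma$, and both equal $\sigma_n$ at $[n,0]$. Exit from a narrow contract leads to $B(d+Z\sigma^+)$. Exit from a broad contract is a choice from $E(\ell^+)$ or $E(\ell^-)$, where $\ell^\pm(\theta)=c+\sigma^\pm(\theta-r)$.

All transfers are at most $2+\Lambda$ in absolute value.

### 2.2 Incentive Compatibility and Individual Rationality

A round reaches $L$ heads with probability $2^{-L}$, but a broad buyer gives this event a weight of at most $w^L$. A small exit payment therefore buys him out of a contract that would almost surely have ended in trade.

**Proposition 1.** *For each $\theta$ there is a strategy that is an equilibrium for all broad buyers with value $\theta$. It gives a certain payoff after every history. On its path the buyer picks the broad contract $r=\theta$, never exits or quits, and obtains $v+\sigma_{2N}\theta$.*

The *own contract* of a narrow buyer is the narrow contract with $r\le\theta<r+\gamma$. He declines its last offer, so the signals are no news to him. The slow decline of $q_n$ makes the rounds almost newsless too.

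**Proposition 2.** *In every equilibrium, a narrow buyer with $\theta\ge\gamma$ never exits or quits his own contract. He values it at no less than $\theta-b-\gamma/2$.*

A buyer who understates his value knows that he would accept the last offer. Each signal then changes what he expects to pay.

**Proposition 3.** *In every equilibrium, a narrow buyer values each contract with $r+\gamma\le\theta$, broad or narrow, at no more than $2\gamma+2\bar d$.*

### 2.3 Full surplus extraction

Together the three propositions give our main result.

**Theorem 1.** *Assume (B), (N) and $\bar\tau\ge2+\Lambda$. For every $\varepsilon>0$ there is one mechanism with the following properties for all $\theta\in[0,1]$.*

*1) Every broad buyer, whatever his evaluation of multistage risk, has an equilibrium in which his expected payment is at least $\theta-\varepsilon$.*

*2) Every narrow buyer with news utility has an equilibrium, and in each of his equilibria his expected payment is at least $\theta-\varepsilon$.*

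The guarantee holds type by type. Revenue is therefore at least $\mathbb E[\theta]-\varepsilon$ under any joint distribution of values, bracketing and preference parameters. Part 1) uses the same notion of implementation as Zhang and Zhang (2026).

## 3 Narrow bracketing with recursive utility

### 3.1 Set Up

Let $U$ now be Yaari's (1987) dual utility. Its weighting function $g$ maps $[0,1]$ onto itself and is continuous, strictly increasing and convex. In this section we write $w=g(\frac12)$ and assume $w<\frac12$ and $\bar\tau\ge2$.

Given a strategy and a function $X$ of the outcome, let $R(X)$ be obtained by applying $U$ backwards, one draw at a time (Segal, 1990). By induction on the depth, $R$ inherits the following properties of $U$. It is monotone, positively homogeneous and superadditive. It commutes with adding constants, and $R(X)\le\mathbb E[X]$.

The *broad recursive buyer* maximizes $R(\theta\alpha-\tau)$. The *narrow recursive buyer* maximizes
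$$R(\theta\alpha)+R(-\tau)=\theta A-T,\qquad A=R(\alpha),\quad T=-R(-\tau).$$
The two differ only in their bracketing. We write $t_b(\theta)$ and $t_n(\theta)$ for their expected equilibrium payments.

### 3.2 Incentive Compatibility and Individual Rationality

For a function $x:[0,1]\to[0,1]$ define
$$V_x(\theta)=\sup_{0\le r\le\theta}(\theta-r)\,x(r).$$

**Proposition 4.** *For every mechanism and every choice of equilibria there is an $x:[0,1]\to[0,1]$ such that, for all $\theta$,*
$$t_n(\theta)\le\theta x(\theta),\qquad t_b(\theta)\le\theta-V_x(\theta).$$

Rents are removed from a broad buyer by making trade likely while keeping its recursive value $A$ small. A buyer with news utility pays for such a contract, since he weighs rare episodes of bad news by their true probabilities. A narrow recursive buyer pays only for $A$.

### 3.3 Optimal mechanisms

There are no further restrictions.

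**Theorem 2.** *For every $x:[0,1]\to[0,1]$ and $\varepsilon>0$ there is a finite mechanism with equilibria in which, for all $\theta$,*
$$t_n(\theta)\ge\theta x(\theta)-\varepsilon,\qquad t_b(\theta)\ge\theta-V_x(\theta)-\varepsilon.$$

The choice $x\equiv1$ extracts the full surplus from narrow buyers, and $x\equiv0$ extracts it from broad buyers. No choice does both. To see this, let $s_b(\theta)=\theta-t_b(\theta)$ and $s_n(\theta)=\theta-t_n(\theta)$ be the shortfalls, which are nonnegative. For each $\beta>0$, Proposition 4 gives
$$s_b\big((1+\beta)r\big)+\beta s_n(r)\ge\beta r,\qquad0\le r\le\tfrac1{1+\beta}.\tag{3}$$
Under any value distribution with a positive density, the larger of the two expected shortfalls is therefore bounded away from zero.

**Example.** Let $\theta$ be uniform, and let $S_b,S_n$ be the expected shortfalls. Integrating (3) gives
$$\frac{S_b}{1+\beta}+\beta S_n\ge\frac{\beta}{2(1+\beta)^2}.\tag{4}$$
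For $x(r)=\min\{1,((1+\beta)r)^{1/\beta}\}$ we have $V_x(\theta)=\frac{\beta}{1+\beta}\theta^{1+1/\beta}$. By Theorem 2 the seller can approach
$$S_b=\frac{\beta^2}{(1+\beta)(1+2\beta)},\qquad S_n=\frac1{2(1+\beta)^2(1+2\beta)}.$$
These satisfy (4) with equality, so they trace the efficient frontier. They coincide when $2\beta^2(1+\beta)=1$, that is, at $\beta\approx0.565$. The best revenue guarantee against both kinds of buyer is about $0.404$, out of a surplus of $0.5$.

## 4 Conclusions

Private information about bracketing is worth nothing to a buyer if narrow bracketing takes the form of news utility. If both kinds of buyer are recursive, it forces the seller to give up a definite share of the surplus.

Our results don't cover two other kinds of narrow buyer: those who are loss averse in one dimension only, and those who reduce compound lotteries. The mechanisms are also very long, and we have not determined the best revenue for a given number of stages.

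## Appendix A. Auxiliary Results

**Lemma 1.** *Let $\xi_1,\dots,\xi_K$ be independent fair signs with sum $S$, where $K$ is odd and $\sqrt K\ge4/\gamma$.*

*1) If $\psi$ is a bounded random variable and $m_k=\mathbb E[\psi\mid\xi_1,\dots,\xi_k]$, then $\sum_{k=1}^K\mathbb E|m_k-m_{k-1}|\ge\mathbb E[\psi S]$.*

*2) Every event $\mathcal E$ with $\mathbb P(\mathcal E)\ge\gamma$ satisfies $\mathbb E[\mathbf 1_{\mathcal E}|S|]\ge\gamma^2\sqrt K/8$.*

**Proof.** 1) We have $\mathbb E|m_k-m_{k-1}|\ge\mathbb E[(m_k-m_{k-1})\xi_k]=\mathbb E[\psi\xi_k]$. Sum over $k$.

2) Each value of $S$ has probability at most $K^{-1/2}$. Put $t=\gamma\sqrt K/4\ge1$. There are at most $t+1\le2t$ odd integers in $(-t,t)$, so $\mathbb P(|S|<t)\le\gamma/2$. Hence $\mathcal E\cap\{|S|\ge t\}$ has probability at least $\gamma/2$. ∎

**Lemma 2.** *Let $c\in[d,d+a]$.*

*1) For a broad buyer, always naming $\theta$ is an equilibrium of $B(c)$. It gives a certain payoff from every node, equal to $c+a\theta$ at the start.*

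*2) Under any strategy in $B(c)$, the expected payoff lies in $[0,c+a\theta]$ and the good is delivered with probability at most $a$.*

*3) A narrow buyer with news utility values every strategy in $B(c)$ at no more than $c-a\theta$.*

**Proof.** By induction, $\ell_i$ has slope $a2^i$ and $|\ell_i-c|\le a2^i$ on $[0,1]$. As $a2^M\le d/4$, we have $\ell_i\ge d/2$.

1) Argue backwards from $E(\ell_M)$. Given truthful play later, naming $s$ at step $i$ yields an even lottery between the sure payoffs $\ell_i(s)$ and $2\ell_i(\theta)-\ell_i(s)$. Its mean is $\ell_i(\theta)>0$, and it is degenerate for $s=\theta$. By (B), $s=\theta$ is optimal.

2) By the same calculation, a buyer who doesn't quit from step $i$ onward expects $\ell_i(\theta)$, whatever he names. Quitting replaces this positive amount by zero, and all other endings have positive expected payoff. Delivery has probability at most $2^{-M}a2^M=a$.

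3) Suppose the strategy quits somewhere on its path. That node is reached with probability at least $2^{-M}$. The expected payoff is then at most $c+a-2^{-M}d/2\le c-a$, and news costs are nonnegative.

Otherwise step $i$ is reached with probability $2^{-i}$, and its coin changes the probability of delivery by $\pm a2^i$. By (N), total expected news costs are at least $\lambda\theta aM\ge2a\theta$. The expected payoff is $c+a\theta$. ∎

## Appendix B. Proofs for Section 2

**Proof of Proposition 1.** At a last offer the buyer takes the best sure payoff. In insured menus and buy-outs he names $\theta$. We show by backward induction that exit is optimal at every node of the first two stages of every contract. In each comparison the next draw determines the payoff, so only $U$ matters. Exit payoffs are positive, so quitting is never better.

*Narrow contracts.* By Lemma 2, exit gives the sure payoff $d+Z\sigma^++a\theta$. By (2) it lies in $[d,v]$. Consider continuing at $[n,j]$, and put $y=d+Z\sigma_{n-1}+a\theta$. If the round ends, the buyer gets a sure payoff in $[d,y]$.

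If $j=L$, continuing has mean at most $y+\kappa Z$, because no payoff exceeds $Z$. If $j<L$, heads gives $y+Z\kappa w^{L-j-1}$. By (1), continuing is then worth at most $y+Z\kappa w^{L-j}$. In both cases the bound is the exit payoff. During the signals, continuing and exiting give the same sure payoff.

*Broad contracts.* Put $h=\theta-r$. The best exit gives the sure payoff $c+\sigma^+h$ if $h\ge0$ and $c+\sigma^-h$ if $h<0$. These payoffs lie in $[v-\bar\sigma,v+2\bar\sigma]\subset[d,\bar d]$. If round $n$ ends, the buyer gets $c+\sigma_{n-1}h$. This also holds for $n=1$.

Suppose $h\ge0$. Closing has mean at most $c+h$. So continuing at $[n,L]$ has mean at most $c+(\sigma_{n-1}+\kappa)h$. For $j<L$, (1) bounds the value of continuing by $c+(\sigma_{n-1}+\kappa w^{L-j})h$. Both bounds equal $c+\sigma^+h$.

Suppose $h<0$. Closing has mean $c+(1-\delta)h$. So continuing at $[n,L]$ has mean
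$$c+\big(\sigma_{n-1}+\kappa(1-\delta-\sigma_{n-1})\big)h\le c+(\sigma_{n-1}+\kappa/2)h=c+\sigma^-h,$$
since $\delta+\bar\sigma\le\frac12$. For $j<L$, the number $\sigma^--\sigma_{n-1}$ at $[n,j]$ is at most half its value at $[n,j+1]$. So the mean of continuing is again at most $c+\sigma^-h$.

During the signals both actions give $c+\sigma_{2N}h$ for sure. If $h=0$, continuing gives $c$ for sure at every node and is optimal too. We let the buyer continue when $h=0$ and exit otherwise.

*The initial node.* Every broad contract gives $v+\sigma_{2N}\theta$, and every narrow contract gives at most $v$. So the broad contract $r=\theta$ is optimal. ∎

**Proof of Proposition 2.** Since $\theta<r+\gamma$, the buyer declines the last offer and keeps the cash $d$. We first evaluate the plan of always continuing.

*Step 1: beliefs.* Closing in round $n$ yields the lottery $G_n=(1-\delta)H(q_n)+\delta H(0)$, whatever the signals. The signals therefore have no news cost. Put $q_0=0$, so that expiry yields $G_0=H(0)$. The belief at the start of round $n$ is
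$$F_n=\pi G_n+(1-\pi)F_{n-1},\qquad F_0=G_0.$$
The payment in $H(q)$ is $(1+2\Lambda)$-Lipschitz in $q$. Hence $W(H(q),H(q'))\le D|q-q'|$ and $W(G_n,G_{n-1})\le D/N$.

Recall that $W$ is a norm of the difference of its arguments. The numbers $u_n=W(G_n,F_{n-1})$ therefore satisfy $u_1\le D/N$ and $u_n\le D/N+(1-\pi)u_{n-1}$. Thus
$$u_n\le\frac D{\pi N}=\frac D{L^2}.$$

*Step 2: news costs.* The belief at $[n,j]$ is $F_{n-1}+\pi2^j(G_n-F_{n-1})$. For $j<L$ the coin moves it by $\pi2^ju_n$. Let $\Gamma_n$ be the expected distance between two independent outcomes drawn from $G_n$. By the triangle inequality, the draw at $[n,L]$ moves the belief by at most $\kappa\Gamma_n+2\kappa u_n$ in expectation. We account for the first term by charging $\Gamma_n$ upon closing.

Seen from $[n,i]$, the node $[n,j]$ is reached with probability $2^{i-j}$. So the remaining expected movement in round $n$ is at most $(L+2)\pi2^iu_n$. For the current round $\pi2^i\le1$. Later rounds start at $i=0$, and their expected number is at most $1/\pi$. From any node, total expected news costs are therefore at most $e_L$ plus the expectation of $\Lambda\Gamma_n$ at closing.

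*Step 3: values.* Write $q=q_n$. Then
$$\mathbb E_{G_n}[z]=d+(1-\delta)\big[q(\theta-b)+2\Lambda q(1-q)\big],\qquad\Gamma_n\le(1-\delta)\big[2q(1-q)+2\delta Dq\big].$$
Since $2\Lambda\delta D=\gamma/4$ and $4\gamma\le\theta-b<5\gamma$,
$$\mathbb E_{G_n}[z]-\Lambda\Gamma_n\ge d+(1-\delta)q_n(\theta-b-\gamma/4)\ge d.$$
Expiry gives $d$ as well. So always continuing is worth at least $d-e_L>0$ at every node.

By Lemma 2, exit is worth at most $d+Z\bar\sigma-a\gamma$. By (2) this is strictly less than $d-e_L$. Backward induction shows that the buyer always continues in every equilibrium.

The contract closes in a round $n>N$, where $q_n=1$, with probability $1-(1-\pi)^N\ge1-e^{-L^2}$. Its initial value is therefore at least
$$(1-e^{-L^2})(1-\delta)(\theta-b-\gamma/4)\ge\theta-b-\gamma/2,$$
where we used $e^{-L^2}\le\delta\le1/512$. ∎

**Proof of Proposition 3.** *Step 1: a bound for all strategies.* Fix any contract, any $\theta$ and any strategy. If the buyer leaves during the signals, complete them with independent coins, so that $S$ is always defined. Let $\mathcal E$ be the event of closing in a round $n>N$. Play ends in one of three ways.

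(i) The event $\mathcal E$ occurs. The conditional expected payoff is at most $\bar d+(\theta-b)_+$, because $c\le\bar d$ and $b\le r$.

(ii) The buyer exits or quits before closing, or the contract expires. The conditional expected payoff lies in $[0,\bar d]$, and delivery has conditional probability at most $a$. For buy-outs this is Lemma 2.

(iii) The contract closes in a round $n\le N$. Given the signals, this has probability at most $e^{-L^2}\le\bar d/Z$.

News costs are nonnegative, so
$$\text{value}\le\mathbb E[z]\le2\bar d+\mathbb P(\mathcal E)(\theta-b)_+.\tag{5}$$

*Step 2: the payment statistic.* Now let $r+\gamma\le\theta$ and take an equilibrium strategy. It accepts the last offer. Put
$$p=b+\delta\gamma/2,\qquad\psi=\tau-p\alpha=(\theta-p)\alpha-z.$$
Then $|p|\le1$, $0\le\theta-p\le2$ and $|\psi|\le Z$.

In case (i), the conditional mean of $\psi$ given the signals is
$$-c-(1-\delta)\frac{\delta\gamma}2\quad\text{if }S<0,\qquad-c-\frac{\delta\gamma}2+\delta(r+\gamma-b)\ge-c+\frac{\delta\gamma}2\quad\text{if }S>0.$$
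In either event, its product with the sign of $S$ is at least $\delta\gamma/4-\bar d$. In case (ii) the conditional mean lies in $[-\bar d,2a]\subset[-\bar d,\bar d]$. Case (iii) contributes at most $\bar d$ in absolute value to the mean of $\psi$ given the signals. Since $\mathbb E|S|\le\sqrt K$,
$$\mathbb E[\psi S]\ge\frac{\delta\gamma}4\,\mathbb E[\mathbf 1_{\mathcal E}|S|]-2\bar d\sqrt K.\tag{6}$$

*Step 3: news from the signals.* Let $m_k=\mathbb E[\psi\mid\xi_1,\dots,\xi_k]$. If the buyer has left before signal $k$, then $m_k=m_{k-1}$. Otherwise $m_k-m_{k-1}=\Delta\tau-p\,\Delta\alpha$ for that draw. Since $\theta\ge\gamma$ and $|p|\le1$, Assumption (N) and Lemma 1 show that the signals cost at least $\lambda\gamma\,\mathbb E[\psi S]$ in expectation.

Suppose that $\mathbb P(\mathcal E)\ge\gamma$. By (6) and Lemma 1, this cost is at least
$$\lambda\gamma\Big(\frac{\delta\gamma^3}{32}-2\bar d\Big)\sqrt K\ge\frac{\lambda\delta\gamma^4}{64}\sqrt K>Z.$$
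The contract would then have negative value, although the buyer can quit at its first node. Hence $\mathbb P(\mathcal E)<\gamma$. As $\theta-b\le2$, the claim follows from (5). ∎

**Proof of Theorem 1.** We may assume $\varepsilon\le\frac12$.

1) In the equilibrium of Proposition 1, the buyer pays $\theta\alpha-c$ with $c\le\bar d$. He obtains the good with probability at least $(1-\delta)(1-e^{-L^2})$. His expected payment is thus at least $\theta-\delta-2\bar d\ge\theta-\varepsilon$.

2) *Payments.* Let $\theta\ge\gamma$, and let $b_0$ be the price in the own contract. By Proposition 2 that contract is worth at least $\theta-b_0-\gamma/2\ge7\gamma/2$. Every other contract is worth strictly less:

- A contract with $r+\gamma\le\theta$ is worth at most $2\gamma+2\bar d$, by Proposition 3.
- Any other broad contract is worth at most $\gamma+2\bar d$, by (5).
- Any other narrow contract has $b\ge b_0+\gamma$. By (5) it is worth at most $\theta-b_0-\gamma+2\bar d$.

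So the buyer picks his own contract and always continues. His expected payment is at least
$$(1-\delta)b_0-d-2\bar\tau e^{-L^2}\ge\theta-5\gamma-\delta-3\bar d\ge\theta-\varepsilon.$$
If $\theta<\gamma$, then (5) gives $\mathbb E[\tau]\ge-\mathbb E[z]\ge-2\bar d-5\gamma\ge\theta-\varepsilon$ under every strategy.

*Existence.* In a buy-out only heads leads to a further node. A buy-out is therefore a finite-horizon game of perfect information among the selves, with compact action sets and payoffs that are continuous in the action sequence. Such games have pure subgame-perfect equilibria (Harris, 1985). Insured menus are compact. Backward induction over the finitely many other nodes gives an equilibrium within each contract. For $\theta\ge\gamma$, the own contract is then optimal at the initial node.

For $\theta<\gamma$ the last offer is always strictly declined, so the tie-breaking rule plays no role. The strategies in a broad contract form a compact set that doesn't depend on $r$. The value of each self is continuous in $r$ and the strategy. So the pairs consisting of a report and an equilibrium of its broad contract form a nonempty compact set. Choose a pair that maximizes the initial value, and any equilibrium for each other report. There are finitely many narrow contracts, so the initial self has an optimal action. ∎

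## Appendix C. Proofs for Section 3

**Proof of Proposition 4.** Let $(A,T)$ be generated by the equilibrium strategy of the narrow buyer with value $r$, and put $x(r)=A$. He can quit, so $t_n(r)\le T\le rx(r)$.

Since $R$ is recursive and monotone, backward induction shows that a broad buyer's equilibrium value is at least his value from any strategy. Imitating the narrow buyer $r$ gives him
$$R(\theta\alpha-\tau)\ge\theta A-T\ge(\theta-r)x(r).$$
His equilibrium value is at most his expected payoff, which is at most $\theta-t_b(\theta)$. ∎

**Proof of Theorem 2.** We may assume $\varepsilon\le\frac12$. In this proof put $\gamma=\varepsilon/8$, $\delta=\gamma/2$ and $V=V_x$. The function $V$ is nondecreasing and 1-Lipschitz, with $0\le V(\theta)\le\theta$. Choose $L$ with
$$\gamma\delta\Big(\frac{1-w}w\Big)^L>2,\qquad\zeta:=\max\{e^{-L},L(2w)^L\}<\gamma^2.$$

A *round* is a sequence of coin tosses that *succeeds* after $L$ heads and ends at the first tails. A *ticket* $(A,T)$ charges $T$ for sure and delivers the good in one draw with probability $g^{-1}(A)$. Both buyers value it at $\theta A-T$. For both buyers, a draw is worth at most the average value of its results. We offer two contracts for each $r\in\{0,\gamma,2\gamma,\dots\}\cap[0,1]$.

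*Step 1: narrow contracts.* Let $\bar x$ be the supremum of $x$ on $[r,r+\gamma)\cap[0,1]$. Put
$$A_0=(1-\delta)\bar x,\qquad T_0=rA_0-\gamma,\qquad\bar A=A_0+\delta,\qquad\theta^*=r+\gamma.$$
For $k\ge1$ define
$$p_k=T_{k-1}+\theta^*(\bar A-A_{k-1}),$$
$$A_k=A_{k-1}+w^L(\bar A-A_{k-1}),\qquad T_k=T_{k-1}+(1-w)^L(p_k-T_{k-1}).$$
The prices increase, since $p_{k+1}-p_k=\theta^*(\bar A-A_{k-1})\big((1-w)^L-w^L\big)$. Moreover $A_k\to\bar A$ and
$$T_k-T_0=\theta^*\Big(\frac{1-w}w\Big)^L(A_k-A_0).$$
So there is a first $k^*$ with $T_{k^*}>1$, and $1<p_{k^*}\le2$.

The contract plays rounds $k^*,\dots,1$ in this order. If round $k$ succeeds, the buyer may accept the ticket $(\bar A,p_k)$ or go on. After round 1 he is offered the ticket $(A_0,T_0)$.

Consider a narrow buyer with $\theta<\theta^*$. Then $\theta\bar A-p_k\le\theta\bar A-p_1<\theta A_0-T_0$. So the contract is worth at most $\max\{0,\gamma+(\theta-r)A_0\}$. If $r\le\theta<r+\gamma$, he waits for the final ticket, obtains at least $\gamma$, and pays $T_0\ge\theta x(\theta)-3\gamma$.

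Now let $\theta\ge\theta^*$. Let $k\le k^*$ be the first index with $\theta A_{k-1}\le p_k$. We claim that for $i<k$ his continuation from the start of round $i$ generates $(A_i,T_i)$, where round 0 means the final ticket. This holds for $i=0$, as $\theta A_0-T_0>0$.

For $1\le i<k$ he accepts the ticket of round $i$, because doing so gains $(\theta-\theta^*)(\bar A-A_{i-1})\ge0$. Each coin, taken backwards, multiplies $A-A_{i-1}$ by $w$ and $T-T_{i-1}$ by $1-w$. Each node of the round is thus worth at least $\theta A_{i-1}-p_i>0$, so he doesn't quit. This proves the claim.

It follows that the continuation after round $k$ is worth
$$\theta A_{k-1}-T_{k-1}\le\theta\bar A-p_k\le\theta(\bar A-A_{k-1})\le\delta.$$
The tickets of rounds $k,\dots,k^*$ are also worth at most $\delta$. So is the whole contract. Among narrow contracts, the one with $r\le\theta<r+\gamma$ is therefore optimal for the narrow buyer.

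A broad buyer values a narrow contract at no more than the better of its best ticket and quitting. This is at most $(\theta-r)_+\bar x+\gamma+\delta\le V(\theta)+3\gamma$.

*Step 2: broad contracts.* Put
$$P_r=\max\{0,(1-\gamma)(r-V(r))-5\gamma\}.$$
Along the grid $P_r$ is nondecreasing. The number $r-P_r$ is nonnegative and rises by at least $\gamma^2$ at each step.

The contract plays $L2^L$ rounds. The first success gives the outcome $(1,P_r)$. If there is none, the buyer receives the cash $r-P_r$ without the good. Under any strategy the cash is paid with probability at most $e^{-L}\le\zeta$. Each round adds at most $w^L$ to $R(\alpha)$, so $R(\alpha)\le\zeta$.

A narrow buyer thus values this contract at no more than $\theta\zeta+\mathbb E[-\tau]\le2\zeta<\gamma$. Together with Step 1, this proves the bound on $t_n$.

*Step 3: payments of broad buyers.* Let $r_0\le\theta<r_0+\gamma$ with $r_0$ in the grid. Then $P_{r_0}\ge\theta-V(\theta)-7\gamma$. Every strategy in the mechanism has expected payment at least $-\gamma$. This settles the case $P_{r_0}=0$.

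Suppose $P_{r_0}>0$. In a broad contract with $r\le\theta$, payoffs are at most $r-P_r+(\theta-r)\alpha$. Never quitting guarantees $r-P_r$. So the contract is worth between $r-P_r$ and $r-P_r+\zeta$.

As $\zeta<\gamma^2$, contract $r_0$ beats all lower broad contracts. It is worth at least $V(r_0)+5\gamma\ge V(\theta)+4\gamma$, so it beats all narrow contracts as well.

The buyer therefore picks a broad contract with $r\ge r_0$ and obtains at least $4\gamma$. This requires $\theta>P_r$, since otherwise his expected payoff would be at most $\zeta$. Both outcomes of the contract then have positive payoff, so he never quits. His expected payment is at least
$$P_r-2\zeta\ge P_{r_0}-\gamma\ge\theta-V(\theta)-\varepsilon.$$
The mechanism is finite, so backward induction completes these choices to equilibria. ∎
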